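\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}

\title{The exact exponent for transversals and colorings\\ of simplicial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In this paper we determine, up to a power of $\log n$, how close to $n$ the transversal number of a simplicial sphere with $n$ vertices can be. For every $d\geq 4$ we construct $(d-1)$-spheres with $n$ vertices in which every set of
\[
n^{\lceil d/2\rceil/(d-1)}(\log n)^{O(1)}
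\]
vertices contains a facet. The exponent is best possible. It is the exponent of a random $d$-uniform hypergraph that has as many edges as a neighborly sphere has facets, so for this problem the Upper Bound Theorem is essentially the only restriction that the topology imposes. The same spheres show that the largest weak chromatic number of a $(d-1)$-sphere with $n$ vertices is $n^{(\lfloor d/2\rfloor-1)/(d-1)+o(1)}$.

We state the results and discuss earlier work in Section 3. The proof has a probabilistic part, which selects the sets that are to become facets (Section 4), and a topological part, which develops ways to retriangulate a join of paths using few new vertices (Section 5). The two parts are combined in Section 6.

\section{Basic definitions}
All simplicial complexes are finite. We write $\overline V$ for the simplex on $V$, $(v_1,\dots,v_m)$ for a path, and $\Delta*\Gamma$ for a join. If $\Gamma\subset\Delta$ are pure of the same dimension, then $\Delta\backslash\Gamma$ is generated by the facets of $\Delta$ that are not in $\Gamma$. A {\em ridge} is a face of codimension one, and two facets are {\em adjacent} if they share a ridge. A set $\A$ of facets is {\em strongly connected} if it is connected under adjacency. A face {\em lies in} $\A$ if it is contained in a member of $\A$.

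We use the following standard facts about PL balls and spheres; see \cite{RS}. The join of a PL ball with a PL ball or sphere is a PL ball. Two PL $e$-balls whose intersection is a PL $(e-1)$-ball in the boundary of each form a PL ball. If $B$ is a full-dimensional PL ball in a PL sphere $\Delta$, then $\Delta\backslash B$ is a PL ball with boundary $\partial B$. Finally, let $B$ be a full-dimensional PL ball in a PL ball or sphere $\Delta$, and let $B'$ be a PL ball with
\begin{equation}\label{eq:replace}
\partial B'=\partial B\quad\text{and}\quad B'\cap\Delta\subseteq B.
\end{equation}
Then replacing $B$ with $B'$ changes neither the PL type nor the boundary of $\Delta$.

To {\em cone} $B$ by a new vertex $z$ is to replace it with $z*\partial B$. For instance, suppose that $\Delta$ contains a full-dimensional ball $P*J$, where $P$ is a path with an edge $uv$. After $(u,v)*J$ is coned by $z$, the complex contains $P^+*J$, where $P^+$ is $P$ with $z$ placed between $u$ and $v$. We call this {\em inserting} $z$ into the edge $uv$.

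To {\em stretch} an edge is to turn it into a path by repeated stellar subdivisions. Pairwise disjoint edges can be stretched in any order with the same result, and stretching commutes with taking joins and boundaries. A {\em stacked ball} is built from a simplex by repeatedly attaching a simplex with one new vertex along a boundary ridge.

By the Gale evenness condition \cite[Theorem 0.7]{Ziegler}, the vertices of the cyclic polytope $C(2k,m)$ can be arranged in a cycle so that the union of any $k$ disjoint edges of the cycle is a facet. Thus $\partial C(2k,m)$ contains the join of any $k$ disjoint subpaths of this cycle.

Throughout, $d\geq4$ is fixed, implied constants depend only on $d$, and
\[
k=\lfloor d/2\rfloor,\qquad \delta=d-2k,\qquad \theta=\frac{k-1}{d-1},\qquad \gamma=1-\theta=\frac{\lceil d/2\rceil}{d-1}>\frac12.
\]

\section{How large can the transversal number of a sphere be?}
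A set of vertices of a simplicial sphere $\Delta$ is {\em independent} if it contains no facet. Let $\alpha(\Delta)$ be the largest size of such a set. The transversal number, which is the least number of vertices needed to meet all facets, is $f_0(\Delta)-\alpha(\Delta)$, and the {\em transversal ratio} is $\mu(\Delta)=1-\alpha(\Delta)/f_0(\Delta)$. The {\em weak chromatic number} $\chi(\Delta)$ is the least number of independent sets that cover the vertices. Let $\mu_d(n)$ and $\chi_d(n)$ be the maxima of $\mu$ and $\chi$ over all simplicial $(d-1)$-spheres with $n$ vertices.

\begin{problem}\label{prob:main}
For $d\geq4$, determine the asymptotic behavior of $\mu_d(n)$ and $\chi_d(n)$.
\end{problem}

This problem has its origins in work of Holmsen, Pach, and Tverberg \cite{HPT}. It was posed by Briggs, Dobbins, and Lee \cite[Questions 1 and 2]{BDL} and, for $\mu_d(n)$, by Novik and Zheng \cite[Problem 6.1]{NZ1} and by Dobbins and Lee \cite[Section 1.4]{DL}.

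We first recall the upper bounds. By Stanley's Upper Bound Theorem \cite{Stanley}, a $(d-1)$-sphere with $n$ vertices has $O(n^k)$ facets. Keep each vertex with probability $cn^{-\theta}$, for a small constant $c$, and delete a vertex from each surviving facet. This gives $\alpha(\Delta)=\Omega(n^{\gamma})$. More strongly, $\chi_d(n)=O(n^\theta)$ by \cite[Theorems 1.3 and 6.7]{BDL}, which sharpened a bound of Heise, Panagiotou, Pikhurko, and Taraz \cite{HPPT}.

The known constructions are far from these bounds. Novik and Zheng obtained transversal ratios tending to $2/5$ for odd $d$ \cite{NZ1}, and later to $4/7$, $1/2$, and $6/11$ for $d=4,5,6$ \cite{NZ2}. Lee and Nevo \cite{LN} proved that $\chi_d(n)$ is unbounded. They extend a PL embedding of a suitable hypergraph to a triangulation, with no control over the number of added vertices. Dobbins and Lee \cite{DL} proved that for $d\geq5$ even polytopes have transversal ratios arbitrarily close to $1$, and they conjectured the same for $d=4$. Their proof uses the density Hales--Jewett theorem, so the convergence is extremely slow. Pure complexes with $\Theta(n^k)$ facets and independence number $\Theta(n^\gamma)$ appear in \cite{NZ2}, but they are not spheres.

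Our main result is that the upper bounds are tight up to logarithmic factors.

\begin{theorem}\label{thm:main}
For every $d\geq4$ there is a constant $C$ such that, for all $n\geq d+1$, some PL $(d-1)$-sphere $\Delta$ with $n$ vertices satisfies
\[
\alpha(\Delta)\leq n^{\lceil d/2\rceil/(d-1)}(\log n)^C.
\]
\end{theorem}

Since $\chi(\Delta)\geq n/\alpha(\Delta)$, we obtain the following answer to Problem \ref{prob:main}.

\begin{corollary}\label{cor:main}
For every $d\geq 4$, with $\theta=(\lfloor d/2\rfloor-1)/(d-1)$,
\[
\Omega(n^{-\theta})\leq 1-\mu_d(n)\leq n^{-\theta}(\log n)^C
\quad\text{and}\quad
n^{\theta}(\log n)^{-C}\leq\chi_d(n)\leq O(n^\theta).
\]
\end{corollary}

The construction takes place in dimension $2k-1$, and for odd $d$ one more dimension is added at the end. As in the work of Nevo, Santos, and Wilson \cite{NSW}, we retriangulate joins of $k$ paths. The facets we aim for are unions of shifted pairs, as are the facets of the pure complexes in \cite[Section 3]{NZ2}. The proof rests on two further tools. The first, Lemma \ref{lm:twist}, changes the order of the vertices on one path inside a join while leaving the boundary fixed. It lets us use many different shifts in a single sphere. The second, Lemma \ref{lm:thread}, deals with the auxiliary vertices, which are far more numerous than $n^\gamma$. It places them on a single path, so that the whole construction can be applied to them in turn.

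\section{Which sets should be facets?}
Fix a large integer $n$, and let $\lambda$ be the power of two with $\log n\leq\lambda<2\log n$. We use parameters
\[
L=\lambda^2,\quad r,\quad Q,\quad \ell,\quad \Lambda,\quad M_0.
\]
Each is an integer power of $\lambda$. Its exponent depends only on $d$ and is sufficiently large in terms of the preceding exponents. We also set $T=(Q\ell)^{3k}$ and $\Theta=\ell Q^2M_0$.

\begin{lemma}\label{lm:coloring}
The edges of the complete graph on $[Q]$ can be colored with $L$ colors so that every set of $r/2$ vertices contains a monochromatic $K_{k+1}$ of each color.
\end{lemma}
\begin{proof}
By Tur\'an's theorem, in a set of $r/2$ vertices one can greedily find $\Omega(r^2)$ edge-disjoint copies of $K_{k+1}$. Hence a random coloring fails with probability at most $LQ^r\exp\big(-\Omega(r^2L^{-\binom{k+1}{2}})\big)$. This is less than $1$, since $\log Q\leq\lambda$ for large $n$.
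\end{proof}

Fix such a coloring. A {\em block} is a sequence of $\ell$ vertices, and the position of a vertex in its block is its {\em offset}. Different blocks are disjoint. Let $M$ be a power of two with $M_0\leq M\leq n$. A {\em table} consists of $Q^2$ disjoint sets $U_{v,a}$ of $M$ blocks each, called {\em cells}. Here $v\in[Q]$ is the {\em row} of the cell and $a\in[Q]$ is its {\em column}.

Let $q$ be the largest power of two not exceeding $M^{(1+\delta)/(d-1)}/\Lambda$, and set
\[
w=M/q,\qquad D=(Qq)^{k-1},\qquad p=\Lambda^{k+1}M^{-\theta},\qquad m=\lceil 2dMp\rceil.
\]
Since $(1+\delta)k\leq d-1$ and $\frac{1+\delta}{d-1}+2\theta=1$, our choice of parameters gives
\begin{equation}\label{eq:par}
\begin{gathered}
T\mid q,\qquad (Qq)^k\leq M,\qquad 26D\leq w,\qquad m\leq M,\\
Mp\geq T,\qquad wp^2\geq1,\qquad q^{k-1}p^{1+\delta}\geq T.
\end{gathered}
\end{equation}

\begin{definition}\label{def:good}
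For each color $s$, do the following.
\begin{itemize}
\item Label the blocks of each cell bijectively by $[q]\times[w]$. Denote by $\langle v,a,i,x,o\rangle$ the vertex with offset $o$ in the block of $U_{v,a}$ labeled $(i,x)$.
\item Call a pair $(v,i)\in[Q]\times[q]$ a {\em cluster}. A {\em site} is a sequence of clusters $(v_1,i_1),\dots,(v_k,i_k)$ such that $v_1<\dots<v_k$ form a clique of color $s$. A cluster belongs to at most $D$ sites; number these sites by distinct integers in $(D,2D]$. Each site thus receives numbers $t_1,\dots,t_k$, one from each of its clusters.
\item A {\em type} specifies, for each $j\in[k]$, an ordered triangle $(a_j,a_j',a_j'')$ of color $s$ and three offsets $o_j,o_j',o_j''$. There are at most $T$ types. Fix a surjection from $\mathbb Z/T\mathbb Z$ onto the set of types, and give each site the type assigned to $i_1+\dots+i_k$.
\item For each site and all $x_1,\dots,x_k\in[w/2]$, take the $2k$ vertices
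\[
\langle v_j,a_j,i_j,x_j,o_j\rangle,\quad \langle v_j,a_j',i_j,x_j+3t_j,o_j'\rangle\qquad(1\leq j\leq k),
\]
together with $\langle v_1,a_1'',i_1,x_1+6t_1,o_1''\rangle$ if $d$ is odd. Call this $d$-set {\em good}.
\end{itemize}
\end{definition}

\begin{lemma}\label{lm:table}
The labelings can be chosen so that the following holds. If a set $I$ of vertices contains no good set, then at most $2rQ$ cells contain $\ell m$ or more vertices of $I$.
\end{lemma}
\begin{proof}
Choose the labelings uniformly at random, independently for all cells and colors.

A {\em trial} consists of a color $s$, rows $v_1<\dots<v_k$ forming a clique of color $s$, a type for $s$, and $m$ marked blocks in each of the $d$ cells met by the good sets with these rows and this type. The trial succeeds if one of these good sets lies in the marked blocks. We claim that a fixed trial fails with probability at most $\exp(-\Omega(Mp))$.

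Fix a residue that is assigned the given type. The $q^k/T$ sites with the given rows and this residue yield $e=M^k/(2^kT)$ distinct $d$-tuples of labels. For a nonempty set $J$ of coordinates, let $e_J$ be the largest number of these tuples that agree on $J$. Then
\begin{equation}\label{eq:codeg}
\frac{e_J}{e\,p^{|J|}}\leq\frac{2^k}{Mp}.
\end{equation}
To see this, suppose that $J$ involves $h$ rows. There are three cases.
\begin{itemize}
\item $|J|=h<k$. Then $e_J\leq M^{k-h}/T$, and the ratio is at most $2^k(Mp)^{-h}$.
\item $|J|=h=k$. Then $e_J\leq 1$, and the ratio is at most $2^kT(Mp)^{-k}$.
\item $J$ has two coordinates from the same row $v_j$. They determine $i_j$ and $t_j$, and hence the site. So $e_J\leq w^{k-h}$, while $|J|\leq 2h+\delta$. The ratio is at most
\[
\frac{2^kT}{q^k(wp^2)^hp^\delta}\leq\frac{2^kT}{q^kwp^{2+\delta}}=\frac{2^kT}{Mp\cdot q^{k-1}p^{1+\delta}}.
\]
\end{itemize}
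In each case \eqref{eq:codeg} follows from \eqref{eq:par}.

Select each label of each of the $d$ cells independently with probability $p$. Janson's inequality \cite[Theorem 2.14]{JLR} says that the probability that no tuple is entirely selected is at most $\exp(-\nu^2/2\bar\nu)$. Here $\nu=ep^d$, and $\bar\nu$ is the sum of $p^{|F\cup F'|}$ over all ordered pairs of intersecting, possibly equal, tuples $F,F'$. By \eqref{eq:codeg},
\[
\bar\nu/\nu^2\leq\sum_{J}e_J/(ep^{|J|})=O(1/(Mp)).
\]
By Markov's inequality, with probability at least $1/2$ no cell has more than $m$ selected labels. In that case we can enlarge the selections to independent uniform $m$-sets, and this is how the labels of the marked blocks are distributed. So the trial fails with probability at most $2\exp(-\Omega(Mp))$, which proves the claim.

A {\em configuration} consists of $r$ rows, $r$ cells in each of these rows, and an offset and $m$ marked blocks for each of these $r^2$ cells. There are at most $(Q^2\ell M^m)^{r^2}=\exp(O(\lambda r^2Mp))$ configurations. Fix one of them and a color $s$. By Lemma \ref{lm:coloring}, the chosen rows contain at least $r/2k$ disjoint $k$-cliques of color $s$, and the chosen columns in each row contain at least $r/6$ disjoint triangles of color $s$. With the chosen offsets and blocks, these give at least $r^2/12k$ trials on pairwise disjoint sets of cells. The trials obtained from all $L$ colors are independent, so the probability that all of them fail is $\exp(-\Omega(Lr^2Mp))$. Since $L=\lambda^2$, there are labelings for which every configuration has a successful trial.

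Now suppose that more than $2rQ$ cells contain at least $\ell m$ vertices of $I$. Then there are $r$ rows with $r$ such cells each. In each such cell, $m$ vertices of $I$ have the same offset. They define a configuration, and a successful trial gives a good set inside $I$.
\end{proof}

We now iterate. Let $U$ be a set of $M\leq n$ blocks, where $M$ is any power of two. If $M<Q^2M_0$, then $U$ has no good sets. Otherwise, divide $U$ into the $Q^2$ cells of a table and choose labelings as in Lemma \ref{lm:table}. The {\em good sets of $U$} are those of this table together with, recursively, those of its cells.

\begin{proposition}\label{prop:hyper}
A set of vertices of $U$ that contains no good set of $U$ has at most $\Theta M^\gamma$ elements.
\end{proposition}
\begin{proof}
If $M<Q^2M_0$, then $U$ has fewer than $\Theta$ vertices. Otherwise, by Lemma \ref{lm:table} and induction, the set has at most
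\[
2rQ\cdot\Theta(M/Q^2)^\gamma+Q^2\ell\cdot 3d\Lambda^{k+1}M^\gamma
\]
elements. The first term is at most $\Theta M^\gamma/2$ because $\gamma>1/2$ and $Q$ is a large power of $r$. So is the second, by the choice of $M_0$.
\end{proof}

\section{How can a join of paths be retriangulated?}
All ambient balls and spheres in this section are PL and have dimension $2k-1$.

\subsection{Boxes and corridors}
A {\em box} is a join $B=P_1*\dots*P_k$ of directed paths with at least three vertices each. It is a ball with no interior vertices. The {\em core} of a path is obtained by deleting its two endpoints, and the {\em main core} of $B$ is the core of $P_1$. Take the union of the first edges of the $k$ paths and delete the second vertex of one path. The $k$ boundary ridges obtained in this way are the {\em doors} of $B$.

While we retriangulate, we need to keep all new vertices within reach of each other. This is the purpose of the next definition.

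\begin{definition}\label{def:op}
An {\em operation} on a box $B$ consists of a ball $B'$ with $\partial B'=\partial B$, a family of boxes in $B'$ called the {\em outputs}, and a strongly connected set $\A$ of facets of $B'$ called the {\em corridor}, such that
\begin{enumerate}
\item no facet belongs to two outputs, or to an output and to $\A$;
\item every new vertex, every door of $B$, and at least one door of each output lie in $\A$;
\item the graph of $B'$ restricted to the new vertices has chromatic number $O(1)$.
\end{enumerate}
The {\em cost} of the operation is $|\A|$. A {\em chord} is an edge of $B'$ that joins two vertices of $B$ but is not an edge of $B$.
\end{definition}

The minimal nonfaces of a box are pairs. Hence, if $B$ lies in a sphere $\Delta$ and no chord is an edge of $\Delta$, then \eqref{eq:replace} holds and the operation can be performed in $\Delta$. If we go on to perform operations on its outputs, then on their outputs, and so on, then by condition 2 the union of all corridors is strongly connected.

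Corridors will come from relative derived subdivisions.

\begin{lemma}\label{lm:corridor}
Let $\cS$ be a strongly connected set of facets of a ball $\Gamma$. Let $K$ be generated by $\partial\Gamma$ and the facets not in $\cS$, and let $\E$ be a set of edges of $K$. Call a face {\em free} if it contains no edge of $\E$. Then $\Gamma$ has a subdivision $\Gamma''$ that contains $K$ as an induced subcomplex and has a strongly connected set $\A$ of $O(|\cS|)$ free facets, none of them in $K$, with the following properties. Every vertex outside $K$ lies in $\A$, and so does every free face of $K$ that lies in $\cS$. Moreover, the vertices outside $K$ span a $2k$-colorable graph.
\end{lemma}
\begin{proof}
Stellarly subdivide all faces not in $K$, in order of decreasing dimension. In the resulting complex $\Gamma'$, the subcomplex $K$ is induced and the facets not in $K$ are strongly connected. Apply the same procedure to $\Gamma'$ to get $\Gamma''$. A facet of $\Gamma''$ not in $K$ is given by a facet $F\in\Gamma'$ not in $K$, a face $\tau\subset F$ of $K$, and an ordering $u_1,\dots,u_h$ of $F\setminus\tau$ with $u_1\notin K$. Its vertices are those of $\tau$ and the barycenters of the faces $\tau\cup\{u_1,\dots,u_i\}$. Denote it by $(\tau;u_1,\dots,u_h)$, and let $\A$ consist of those with $\tau$ free.

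For $v\in\tau$, the facets $(\tau;u_1,u_2,\dots)$ and $(\tau\setminus v;u_1,v,u_2,\dots)$ are adjacent. So within $\A$ we can always move to a facet with $\tau=\emptyset$. The orderings of a fixed $F$ that begin outside $K$ are connected by adjacent transpositions. If two facets $F,F'$ outside $K$ are adjacent, then their common ridge is not in $K$, so it has a vertex outside $K$. Ordering that ridge first gives adjacent members of $\A$. Thus $\A$ is strongly connected. The assertions about the faces that lie in $\A$ follow from the description of the facets. Finally, color each barycenter by the size of its face.
\end{proof}

Free facets are unaffected when the edges of $\E$ are stretched. We can therefore shrink long subpaths to single edges, construct an operation for the smaller box, and stretch the edges back. The cost then does not depend on the lengths of these subpaths.

\begin{lemma}\label{lm:split}
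Let $B=P_1*\dots*P_k$ be a box and let $M\geq1$.
\begin{enumerate}
\item There is an operation of cost $O(M^k)$, without chords, that has $M$ outputs, each with first path $P_1$.
\item Suppose that the main core is $(g_0,X_1,g_1,\dots,X_M,g_M)$, where the $g_i$ are vertices and the $X_i$ are paths with at least three vertices. For every family of $k$-subsets $\{i_1,\dots,i_k\}$ of $[M]$, there is an operation of cost $O(M^k)$ whose outputs are the corresponding boxes $X_{i_1}*\dots*X_{i_k}$. All of its chords are edges of the outputs.
\end{enumerate}
\end{lemma}
\begin{proof}
Shrink the cores of $P_2,\dots,P_k$ to edges, leaving one-vertex cores as they are. Do the same with the core of $P_1$ in part 1, and with the cores of the $X_i$ in part 2. Let $\E$ be the set of the resulting edges. In part 1, take $k-1$ new three-vertex paths for each output, and let the output be their join with $P_1$. Concatenate $P_1,\dots,P_k$ and the new paths into a cycle with $O(M)$ vertices. The boundary $\Sigma$ of the cyclic $2k$-polytope on this cycle has $O(M^k)$ facets, and it contains $B$ and all the outputs. Let $\cS$ be the set of facets of $\Sigma$ that belong to none of these boxes.

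Call a face of a box {\em full} if it meets all $k$ paths. No full face of one of our boxes belongs to another. The full faces of a box correspond to the cells of the product of its paths, which is a cubical $k$-ball. Since $k\geq2$, any two boundary ridges of the box are connected by a sequence of boundary ridges in which consecutive ones share a full face of codimension two. The facets of $\Sigma$ around such a face form a cycle. Those in the box form an arc, and all the others belong to $\cS$. Hence the facets adjacent to the box from outside belong to $\cS$ and are connected within $\cS$. It follows that $\cS$ is strongly connected and that all boundary ridges of the boxes lie in $\cS$.

Apply Lemma \ref{lm:corridor} to $\Gamma=\Sigma\backslash B$, and then stretch the edges of $\E$. All doors are free, so the result is an operation. The union of $\partial B$ and the outputs is an induced subcomplex, which gives the assertions about chords.
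\end{proof}

\subsection{Changing the order of a path}
The next lemma is the heart of the construction. It replaces the first path of a box by any other path that can be drawn in the same disk.

\begin{lemma}\label{lm:twist}
Let $B=P_1*\dots*P_k$ be a box with $P_1=(a_0,R,b)$, and let $P=(a,R,b)$, where $a$ is a new vertex. Let $G\supset P$ be a triangulated disk with boundary cycle $(a,x,b,y,a)$, in which all vertices not on $P$, including $x$ and $y$, are new. Let $P'$ be a path in $G$ from $a$ to $b$ that has at least three vertices and avoids $x$ and $y$. Assume one of the following.
\begin{enumerate}
\item[(i)] The only vertices of $G$ not on $P$ are $x$ and $y$.
\item[(ii)] The pair $(G,P')$ is obtained from a disk $G_0$ with $M$ triangles, and a path in it, by stretching pairwise disjoint edges into subpaths of $R$.
\end{enumerate}
Then there is an operation with the single output $P'*P_2'*\dots*P_k'$, where $P_j'$ has the same core as $P_j$. All of its chords, and all edges of the new ball that join two vertices of $P'$, are edges of $G$. The cost is $O(1)$ in case (i). In case (ii) the cost is $O(M)$, and all vertices of $G_0$ lie in the corridor.
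\end{lemma}
\begin{proof}
Shrink the cores of $P_2,\dots,P_k$ to edges, and in case (ii) replace $G$ with $G_0$. Let $\E$ be the set of edges that will be stretched back at the end. They all belong to $\partial B$.

\smallskip\noindent{\bf Step 1}: {\em Preparing the other paths.}
For $j\geq2$, insert a new vertex $c_j$ into the first edge of $P_j$ and a new vertex $c_j'$ into the last edge. Let $P_j'$ be the subpath from $c_j$ to $c_j'$. Let $J$ be the join of the $k-1$ lengthened paths, and let $J'=P_2'*\dots*P_k'$. To describe subcomplexes of $J$, we view each $P_j'$ as a stretched edge $c_jc_j'$. Then $J'=\overline{F}*\overline{F'}$, where $F=\{c_2,\dots,c_k\}$ and $F'=\{c_2',\dots,c_k'\}$. Its boundary is the union of two balls with a common boundary $E$:
\[
H_x=\partial\overline F*\overline{F'},\qquad H_y=\overline F*\partial\overline{F'},\qquad E=\partial\overline F*\partial\overline{F'}.
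\]
(For $k=2$ we have $E=\{\emptyset\}$.)

The facets of $J$ that contain $F'$, other than $F\cup F'$, form a ball. Indeed, they form the join of $\overline{F'}$ with the boundary of a cross-polytope from which one facet is removed. The boundary of this ball contains $H_x$. Cone the ball by $x_0$, then cone $x_0*H_x$ by $x$, and then cone $x*H_x$ by $x_1$. Do the same with $F$, $H_y$, and vertices $y_0,y,y_1$. The new triangulation $\tilde J$ of $J$ contains
\[
\hat J=\big(E*(x_0,x,x_1)\big)\cup J^\circ\cup\big(E*(y_1,y,y_0)\big),
\quad\text{where}\quad J^\circ=(x_1*H_x)\cup J'\cup(y_1*H_y).
\]
The ball $J^\circ$ has the same boundary as $E*(x_1,y_1)$. Thus, if $W=(x_0,x,x_1,y_1,y,y_0)$, then $\hat J$ is $E*W$ with $E*(x_1,y_1)$ replaced by $J^\circ$.

Each time we cone a ball $Z$ in $J$, we cone $P_1*Z$ in the ambient ball by the same vertex. The ambient ball then contains $P_1*\tilde J$. Finally, insert $a$ into the first edge of $P_1$. The ambient ball now contains $(a_0,a)*\tilde J$ and $P*\hat J$, and the vertices of $P$ span only the edges of $P$.

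\smallskip\noindent{\bf Step 2}: {\em A three-dimensional ball.}
The path $P$ cuts $G$ into disks $G_x\ni x$ and $G_y\ni y$. Likewise, $P'$ cuts $G$ into $G_x'$ and $G_y'$. Set
\[
\Xi=\big((x_1,y_1)*P'\big)\cup(x_1*G_x')\cup(y_1*G_y')\cup(x_0*G_x)\cup(y_0*G_y).
\]
The last four terms are attached to the union of the preceding ones along the disks $x_1*P'$, $y_1*P'$, $G_x$, and $G_y$, respectively. So $\Xi$ is a $3$-ball. Its boundary is
\[
(a*W)\cup(b*W)\cup(x_0*P)\cup(y_0*P)=\partial(P*W),
\]
and the link of the edge $x_1y_1$ in $\Xi$ is $P'$.

\smallskip\noindent{\bf Step 3}: {\em The replacement.}
In $E*\Xi$, replace $P'*E*(x_1,y_1)$ by $P'*J^\circ$, and call the result $Y$. There is a PL homeomorphism from $E*(x_1,y_1)$ to $J^\circ$ that fixes the boundary. Hence $Y$ is a ball, and $\partial Y=\partial(P*\hat J)$. Every face of $Y$ has the form $\eta\cup\sigma$, where $\sigma\in\hat J$ and $\eta$ is a face of $G$ that avoids $x$ and $y$. If $\eta\in P$, then this face belongs to $P*\hat J$. If $\eta\notin P$, then it is not a face of the ambient ball. So \eqref{eq:replace} holds, and we replace $P*\hat J$ with $Y$. The resulting ball $\Gamma$ contains the output $P'*J'$ and satisfies the assertions about edges.

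\smallskip\noindent{\bf Step 4}: {\em The corridor.}
In case (i), let $\cS$ consist of the facets of $\Gamma$ that contain $a_0$; there are $O(1)$ of them. In case (ii), let $\cS$ consist of the facets that contain $a_0$, $x_0$, or $y_0$; there are $O(M)$ of them. Vertex stars are strongly connected, and $a_0x_0$ and $a_0y_0$ are edges, so $\cS$ is strongly connected. It contains no facet of the output.

The vertices added in Step 1 are adjacent to $a_0$, and every vertex of $G$ is adjacent to $x_0$ or $y_0$. Every door of $B$ contains $a_0$. The door of the output that omits the second vertex of $P'$ is a face of $(a_0,a)*J'$. All these doors are free. Now apply Lemma \ref{lm:corridor} and stretch the edges of $\E$. The subdivision adds no edges between existing vertices. Condition 3 of Definition \ref{def:op} holds because $G$ is planar and Step 1 adds only $O(1)$ vertices.
\end{proof}

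\begin{lemma}\label{lm:reorder}
Let the vertices of the main core of a box be partitioned into $M\geq2$ subpaths, called {\em pieces}. Let $R'$ be a path that lists some of the pieces, in any order and each in either direction, with between one and four new vertices before, after, and between them. Then $O(\log M)$ successive operations without chords, of total cost $O(M\log M)$, produce a box with main core $R'$ and with the other cores unchanged. The new vertices of $R'$ are created by the last operation, and their only neighbors in $R'$ are their neighbors along $R'$. Every piece that is a single vertex lies in the first corridor.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be disjoint sets of pieces, not both empty. We first show that one operation can produce the pieces of $X$ read forwards, followed by the pieces of $Y$ read backwards.

Draw the path $P$ of Lemma \ref{lm:twist} horizontally, with $x$ above it and $y$ below it. The path $P'$ starts at $a$ and traverses the pieces of $X$ from left to right, using arcs above $P$. If the last piece of $X\cup Y$ belongs to $Y$, then one more arc above $P$ leads to the right end of that piece. From then on $P'$ uses arcs below $P$. It traverses the pieces of $Y$ from right to left, and it ends with an arc to $b$ that passes below all the others. No two arcs cross. Put the required new vertices on the arcs.

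Shrink each piece with more than one vertex to an edge, and extend the drawing to a triangulated disk with $O(M)$ triangles. Subdivide the interior faces not in $P\cup P'$, so that $P\cup P'$ becomes induced. Case (ii) of Lemma \ref{lm:twist} now gives an operation of cost $O(M)$ with the stated properties.

One such step discards the unwanted pieces and reverses those that must be reversed. Two such steps move any set of pieces to the front, preserving all directions and the order within this set and within its complement. Radix sort therefore produces any order in $O(\log M)$ steps. In each step we discard the connecting vertices left from the previous one.
\end{proof}

\begin{lemma}\label{lm:interleave}
Let $(u_1,\dots,u_l)$, $(u_1',\dots,u_l')$, and $(u_1'',\dots,u_l'')$ be disjoint subpaths of the main core of a box in a sphere. Suppose that none of the pairs $u_hu_h'$ and $u_h'u_{h+1}$ is an edge of the sphere. Then $O(1)$ operations of cost $O(1)$ produce a box with main core
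\[
(z_0,\,u_1,u_1',u_2,u_2',\dots,u_l,u_l',\,z_1,z_2,\,u_l'',\dots,u_1'',\,z_3),
\]
where the $z_i$ are new, and with the other cores unchanged. The chords are the pairs $u_hu_h'$, $u_h'u_{h+1}$, $z_1u_h'$ for $h<l$, and $z_1z_2$. The pair $z_1u_l''$ is not an edge.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:reorder} with at most seven pieces, we can change the main core to
\[
(z_0,\,u_1,\dots,u_l,\,z_1,\,u_l',\dots,u_1',\,z_2,\,u_l'',\dots,u_1'',\,z_3).
\]
On this core, $z_1$ is adjacent only to $u_l$ and $u_l'$. Now use case (i) of Lemma \ref{lm:twist} with the following disk. Above $P$, take the triangles $u_hu_h'u_{h+1}$ and $u_h'u_{h+1}u_{h+1}'$ for $h<l$, and the triangle $u_lu_l'z_1$. Below $P$, take $z_1*(u_l',\dots,u_1',z_2)$. Complete the disk by joining $x$ to the upper boundary path and $y$ to the lower one.
\end{proof}

\subsection{Collecting the vertices of a corridor}

\begin{lemma}\label{lm:thread}
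Let $\A$ be a strongly connected set of $M$ facets of a sphere $\Delta$. There is a sphere $\Delta'$ that contains all facets of $\Delta$ outside $\A$ and has the following properties. It has $O(M)$ new vertices, they span a graph of chromatic number $O(1)$, and there are no new edges between old vertices. Moreover, $\Delta'$ contains a box that shares no facet with $\Delta$ and whose main core has $O(M)$ vertices, among them all vertices lying in $\A$ and all but $O(1)$ of the new vertices.
\end{lemma}
\begin{proof}
Suppose that all facets of $\A$ contain a face $\rho$ with $c=2k-|\rho|\geq3$. We will create a vertex $z$ such that the link of $\rho\cup z$ has $O(M)$ facets and contains all other new vertices, as well as all vertices outside $\rho$ that lie in $\A$.

We first find a cycle of distinct adjacent facets, all containing $\rho$, that covers these vertices. Choose a spanning tree of the adjacency graph of $\A$. Stellarly subdivide each $F=\rho\cup\{v_1,\dots,v_c\}\in\A$. The new facets $F_1,\dots,F_c$, where $F_i$ omits $v_i$, form a cycle, and the ridges $F_i\cap F_{i+1}$ cover all their vertices. Next, stellarly subdivide every ridge that corresponds to an edge of the tree. If $F\setminus v_i$ is such a ridge, then $F_i$ gives rise to $c-1$ pairwise adjacent facets containing $\rho$. The cycle of $F$ enters and leaves this group through two distinct members. The same happens on the other side of the ridge, and the two groups are matched by adjacency. So the two passages can be replaced by two disjoint passages across the ridge. Doing this for every edge of the tree merges all the cycles into one. List its facets as $A_1,\dots,A_t$, where $t=O(M)$.

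Stellarly subdivide $A_1$ by $z$. We now let $z$ absorb $A_2,A_3,\dots$ in turn. Suppose that the link of $z$ is the boundary of an abstract stacked ball $\overline\rho*\Sigma_i$ with $i$ facets, and that it contains the ridge $S=A_i\cap A_{i+1}$. Write $A_{i+1}=S\cup u$. If $zu$ is an edge, stellarly subdivide it. This affects only facets that contain $z$, and in the link of $z$ it merely renames $u$. Now $zu$ is not an edge, so we can replace the two facets $S\cup z$ and $S\cup u$ with $\partial\overline S*(z,u)$. This attaches one more simplex to the stacked ball, and the link of $z$ now contains all ridges of $A_{i+1}$ other than $S$.

At the end, the link of $\rho\cup z$ is $\partial\Sigma_t$. It contains all vertices of $\Sigma_t$, since $\dim\Sigma_t=c-1\geq2$. The edges among the vertices that subdivide the edges $zu$ all belong to the graph of $\Sigma_t$, which is $c$-colorable. Three more colors suffice for the other new vertices.

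Start with $\rho=\emptyset$, and repeat the procedure with $\rho\cup z$ and the set of all facets that contain it. After $2k-2$ rounds, the link of $\rho$ is a cycle through all the required vertices. Insert two consecutive new vertices into this cycle, and omit the edge between them to obtain a path $P_1$. The simplex $\overline\rho$ is a join of $k-1$ edges. Inserting a vertex into each of them turns $P_1*\overline\rho$ into the required box.
\end{proof}

\section{The transversal numbers of the resulting spheres}

\subsection{Turning good sets into facets}
The following notion lets us treat even and odd $d$ together.

\begin{definition}
A {\em flap} of a PL $(2k-1)$-sphere $\Delta$ consists of a full-dimensional ball $\Pi*J\subset\Delta$, where $\Pi$ is a path and $J$ is a join of $k-1$ paths, together with a triangulated disk $\Phi$ on the vertex set of $\Pi$ whose boundary consists of $\Pi$ and one more edge. The edges of $\Phi$ that are not in $\Pi$ are {\em reserved}. In a {\em sphere with flaps}, no reserved pair is an edge of $\Delta$, and different flaps share neither a reserved pair nor a facet of $\Delta$. Two vertices are {\em linked} if they form an edge or a reserved pair. A path is {\em clean} if its only linked pairs are its edges. The {\em protected sets} are the facets of the balls $\Pi*J$ if $d=2k$, and the facets of the balls $\Phi*J$ if $d=2k+1$.
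\end{definition}

\begin{lemma}\label{lm:flaps}
Given a sphere with flaps, there is a PL $(d-1)$-sphere on the same vertices and at most two more, in which every protected set is a facet.
\end{lemma}
\begin{proof}
For even $d$, take $\Delta$ itself. For odd $d$, start with the cone over $\Delta$ and attach the balls $\Phi*J$ one at a time. Every face of $\Phi*J$ that is not in $\Pi*J$ contains a reserved pair of this flap. So $\Phi*J$ meets the current ball exactly in $\Pi*J$, which is in the boundary of both. The result is a PL $2k$-ball, and we add a cone over its boundary.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $B$ be a box in a sphere with flaps, sharing no facet with the flaps. Suppose that its main core is clean and consists of a set $U$ of $M\leq n$ blocks, each followed by one further vertex, where $M$ is a power of two. Call these $M$ further vertices, and all vertices created below, {\em auxiliary}. Starting with $B$, one can perform operations of total cost $O(Q^2\lambda^2M)$, and add flaps inside their final outputs, so that
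\begin{enumerate}
\item every good set of $U$ is protected;
\item all auxiliary vertices lie in the union of the corridors;
\item the auxiliary vertices split into $O(Q^2\lambda^2)$ classes, none of which contains a linked pair;
\item two vertices of the original sphere become linked only if both are in the main core of $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Say that a box {\em carries} a set of blocks if its main core consists of these blocks with single vertices before, after, and between them. Use Lemma \ref{lm:reorder} to pass from $B$ to a box that carries $U$. The $M$ old auxiliary vertices are discarded, and they lie in the first corridor.

We now follow the recursive definition of the good sets. Suppose that a box carries a set of blocks that is divided into a table. Make $Q^2+L$ copies by Lemma \ref{lm:split}(1). Use Lemma \ref{lm:reorder} to turn $Q^2$ of the copies into boxes that carry the cells, and treat these recursively. Assign each remaining copy to a color $s$, and treat it as follows, using the notation of Definition \ref{def:good}.

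The {\em segment} $(v,a,i)$ is the path that lists the blocks of $U_{v,a}$ labeled $(i,1),\dots,(i,w)$, each followed by a new vertex. Thus $\langle v,a,i,x,o\rangle$ is in position $(\ell+1)(x-1)+o$ of its segment. For a cluster $(v,i)$, concatenate the $Q$ segments $(v,a,i)$ and add a new vertex at each end. Call this path $X_{v,i}$. By Lemma \ref{lm:reorder}, we can make the main core consist of the paths $X_{v,i}$, with single new vertices before, after, and between them. Lemma \ref{lm:split}(2) then gives a box $X_{v_1,i_1}*\dots*X_{v_k,i_k}$ for each site.

In the box of a site, apply Lemma \ref{lm:interleave} to each of the $k$ paths in turn, with $l=(\ell+1)w/2$. For the $j$-th path, let $u_h,u_h',u_h''$ be the vertices of the segments $(v_j,a_j,i_j)$, $(v_j,a_j',i_j)$, $(v_j,a_j'',i_j)$ in positions
\begin{equation}\label{eq:positions}
h,\qquad h+3t_j(\ell+1)+o_j'-o_j,\qquad h+6t_j(\ell+1)+o_j''-o_j,
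\end{equation}
respectively. These positions exist because $6t_j+1\leq w/2$ by \eqref{eq:par}.

In the final box of the site, let $J$ be the join of the last $k-1$ paths, and let
\[
\Pi=(u_1,u_1',\dots,u_l,u_l',z_1,z_2,u_l'',\dots,u_1'')
\]
be the indicated subpath of the first path. Let $\Phi$ consist of the triangles $u_hu_h'u_h''$ for $h\leq l$, the triangles $u_h'u_{h+1}u_h''$ and $u_{h+1}u_h''u_{h+1}''$ for $h<l$, and the triangles $u_l'z_1u_l''$ and $z_1z_2u_l''$. Add this flap. By \eqref{eq:positions}, it protects every good set of the site. It remains to justify these steps and to do the counting.

\smallskip\noindent{\bf Claim 1}: {\em No chord and no newly reserved pair was linked before.}

The pairs that contain a vertex $z_1$ are handled by Lemma \ref{lm:interleave}. Every other pair arises while we treat some table and some color $s$, and it is of one of two kinds.
\begin{itemize}
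\item It is a chord from Lemma \ref{lm:split}(2). Then it joins paths $X_{v,i}$ and $X_{v',i'}$, where $v\neq v'$ and $vv'$ has color $s$.
\item It is one of $u_hu_h'$, $u_h'u_{h+1}$, $u_hu_h''$, $u_h'u_h''$, $u_{h+1}u_h''$. Then it joins segments $(v,a,i)$ and $(v,a',i)$, where $a\neq a'$ and $aa'$ has color $s$.
\end{itemize}
The pair determines the table and the color. If it contains an auxiliary vertex, this is because that vertex was created for this table and color. If it consists of two block vertices, then the table is the only one in which they belong to different cells, and their rows or columns give the color.

For a given table and color, Lemma \ref{lm:split}(2) is used only once. In a pair of the second kind, the two positions differ by a number within $\ell$ of $3t(\ell+1)$ or of $6t(\ell+1)$, where $t\in(D,2D]$ is the number of the site in the cluster $(v,i)$. This determines $t$, and hence the site. So no pair arises twice.

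Finally, none of these pairs is linked in any other way. Vertices of different blocks were not linked at the start, because the main core of $B$ is clean. By Lemma \ref{lm:reorder}, an auxiliary vertex of $X_{v,i}$ is created with no neighbors in the main core except those along the core. Our pairs are not consecutive there, since the paths $X_{v,i}$ are separated by single vertices and the differences in \eqref{eq:positions} are at most $l$. This proves Claim 1, and with it properties 1, 2, and 4.

\smallskip\noindent{\bf Claim 2}: {\em The total cost is $O(Q^2\lambda^2M)$, and property 3 holds.}

Consider a table whose cells have $M'\geq M_0$ blocks. The copies cost $O((Q^2+L)^k)=O(M')$. The reorderings cost $O((Q^2+L)Q^2M'\lambda)$. The sites cost $O(L(Qq)^k)=O(LM')$, by \eqref{eq:par}. This is $O(Q^2\lambda)$ per block, and each block belongs to $O(\lambda)$ tables.

The operations form a rooted tree of depth $O(\lambda^2)$. Classify each new vertex by the depth of the operation that created it and by its color in condition 3 of Definition \ref{def:op}. Two linked new vertices both belong to the ball of some operation, so the operations that created them are comparable in the tree. If they are in the same class, then they were created by the same operation and were linked later, by a chord or a reserved pair. By the list in Claim 1, they then belong to different rows, or to different columns, or they form a pair $z_1z_2$. So it suffices to refine the classes by a factor of $O(Q^2)$. The $M$ old auxiliary vertices form one more class.
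\end{proof}

\subsection{The auxiliary vertices}

\begin{proposition}\label{prop:rec}
Let $B$ be a box in a sphere with flaps, sharing no facet with the flaps. Suppose that its main core $R$ is clean and has $N\leq n$ vertices. Keeping all facets outside $B$, one can retriangulate the sphere and add flaps so that the following holds. There are at most $2N$ new vertices, and two old vertices become linked only if both are in $R$. Moreover, every set of more than $4\Theta N^\gamma$ vertices, each of which is new or in $R$, contains a protected set.
\end{proposition}
\begin{proof}
We use induction on $N$. If $N\leq\Theta$, there is nothing to do. Otherwise, repeatedly insert a vertex into the last edge of the first path until the main core has $(\ell+1)M$ vertices, where $M$ is a power of two. This takes fewer than $N$ vertices and keeps the core clean. Apply Proposition \ref{prop:embed}, and then apply Lemma \ref{lm:thread} to the union of the corridors.

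The auxiliary vertices and the vertices created by Lemma \ref{lm:thread} split into classes $V_1,\dots,V_\kappa$ without linked pairs, where $\kappa=O(Q^2\lambda^2)$. All but $O(1)$ of them belong to the main core of a new box. Since $\ell$ is a large power of $Q$, the number $N'$ of vertices of this core satisfies
\[
N'=O(Q^2\lambda^2N/\ell)\leq N/(4\kappa)^2.
\]
Make $\kappa$ copies of this box by Lemma \ref{lm:split}(1). Call the $O(\kappa^k)$ vertices created in this step, and the $O(1)$ vertices just mentioned, {\em exceptional}. There are at most $\Theta/4$ of them.

In the $i$-th copy $P*J$, go through the vertices $v$ of the main core that are not in $V_i$. For each of them, cone $(v^-,v,v^+)*J$ by a new vertex, where $v^-$ and $v^+$ are the current neighbors of $v$ on the path. The new vertex takes the place of $v$ on the path. We obtain $\kappa$ boxes whose main cores are clean, pairwise disjoint, and have $N'$ vertices each. Together these cores contain all non-exceptional vertices of $V_1\cup\dots\cup V_\kappa$. Apply the inductive hypothesis to the boxes one after another. Treating one of them keeps the cores of the others clean.

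The number of new vertices is at most $N+N'+\Theta/4+3\kappa N'\leq 2N$. Each vertex that is new or in $R$ is a block vertex, is exceptional, or is covered by one of the $\kappa$ applications of the inductive hypothesis. By Proposition \ref{prop:hyper} and since $\gamma>1/2$, a set of such vertices that contains no protected set has size at most
\[
\Theta N^\gamma+\Theta/4+\kappa\cdot4\Theta\big(N/(4\kappa)^2\big)^\gamma\leq 4\Theta N^\gamma.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By increasing $C$, we may assume that $n$ is large. Let $1\leq N\leq n$. The join of a cycle of length $N+3$ with $k-1$ cycles of length $4$ contains a box whose main core is clean and has $N$ vertices. Proposition \ref{prop:rec} and Lemma \ref{lm:flaps} then give a PL $(d-1)$-sphere $\Delta_N$ with
\[
N\leq f_0(\Delta_N)\leq 3N+O(1)\quad\text{and}\quad\alpha(\Delta_N)=O(\Theta N^\gamma).
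\]
To reach exactly $n$ vertices, we take connected sums along facets. Only one facet of each summand is lost, so $\alpha(\Delta\#\Delta')\leq\alpha(\Delta)+\alpha(\Delta')+2$. Start with the boundary of a $d$-simplex. As long as the number $n'$ of missing vertices exceeds a suitable constant, take the connected sum with $\Delta_{\lfloor n'/4\rfloor}$. After $O(\log n)$ steps only $O(1)$ vertices are missing, and we add them by connected sums with boundaries of simplices. The resulting sphere satisfies $\alpha=O(\Theta n^\gamma\log n)$, and $\Theta=(\log n)^{O(1)}$.
\end{proof}

By taking one more connected sum, we see that for large $n$ the bound of Theorem \ref{thm:main} is also attained by triangulations of any fixed closed triangulable $(d-1)$-manifold.

In summary, the least independence number of a simplicial $(d-1)$-sphere with $n$ vertices is $n^{2/3+o(1)}$ for $d=4$, $n^{3/4+o(1)}$ for $d=5$, $n^{3/5+o(1)}$ for $d=6$, and so on. We have not tried to optimize the power of $\log n$. Our spheres are not neighborly, and the method gives no control over convex realizations. This leaves the following questions.

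\begin{problem}
What is the exact order of $1-\mu_d(n)$? Is the exponent $\lceil d/2\rceil/(d-1)$ attained by $\lfloor d/2\rfloor$-neighborly spheres? Is it attained by boundary complexes of simplicial $d$-polytopes?
\end{problem}

\end{document}
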